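\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dx}{{\Delta x}}
\newcommand{\kk}{\langle\kappa\rangle}
\renewcommand{\d}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}
\title[Vanishing viscosity rates for the Camassa--Holm equation]{Sharp vanishing viscosity rates for the Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an error estimate for the viscous approximation of dissipative solutions of the Camassa--Holm equation. It applies to all data of finite energy and remains valid through wave breaking. The error in the uniformly local $L^2$-norm is $\mathcal O(\eps^{1/5})$ if the initial slope has bounded variation. It is $\mathcal O(\eps^{s/(3s+2)})$ for data in $H^{1+s}$, $0<s\leq1$, with slope bounded from above. These exponents are optimal on bounded sets of data. The proof compares the viscous solution with a piecewise linear projection of the datum, evolved along characteristics.
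\end{abstract}

\maketitle

\section{Introduction}
\noindent In nonlocal form, the Camassa--Holm (CH) equation reads
\begin{equation}\label{eq:CH}
u_t+uu_x+P_x=0,\qquad P=G*\Big(u^2+\frac12u_x^2\Big),\qquad G(x)=\frac12e^{-|x|}.
\end{equation}
It was proposed in \cite{CH} as an integrable model for shallow water waves. A datum in $H^\infty=\bigcap_kH^k(\R)$ has a smooth solution, which conserves the energy $\|u\|_{H^1}^2$ and exists as long as $u_x$ stays bounded \cite{CE}. Along the characteristics $y_t=u(t,y)$, $y(0,\xi)=\xi$, the momentum $m=u-u_{xx}$ satisfies $m(t,y)y_\xi^2=m(0,\xi)$, see \cite{C}.

The slope can tend to $-\infty$ in finite time, which is known as wave breaking. In the following example, of the type studied in \cite{C}, a whole interval of characteristics breaks at once. We return to it in Section~\ref{sec:ex}.

\begin{example}[Simultaneous wave breaking]\label{ex:base}
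Let $m_0\in C_c^\infty(\R)$ be odd, nonzero, nonpositive for $x>0$, and supported in $1\leq|x|\leq2$. Let $v$ be the smooth solution with datum $v_0=G*m_0$, and $[0,t^*)$ its interval of existence. Then $v$ is odd and
\[
(v+v_x)(t,x)=e^x\int_x^\infty e^{-z}m(t,z)\d z .
\]
Hence $v_x(t,0)<0$ and $\|v_x(t)\|_\infty\leq\|v(t)\|_\infty+e^{y(t,2)}|v_x(t,0)|$. Since $\frac{\mathrm d}{\mathrm dt}v_x(t,0)\leq-\frac12v_x(t,0)^2$, it follows that $t^*<\infty$ and that $v_x(t,0)\to-\infty$ as $t\uparrow t^*$. For $|x|\leq y(t,1)$ the momentum vanishes, so that $v=v_x(t,0)\sinh x$. Thus $v_x(t,y(t,\xi))\to-\infty$ for every $\xi\in[-1,1]$.
\end{example}

After wave breaking the concentrated energy can be kept \cite{BC1} or removed \cite{BC2,HR}. The second choice gives the dissipative solutions, which are the ones selected by viscosity. Let $j\geq0$ be a smooth mollifier supported in $[-1,1]$, put $j_h=h^{-1}j(\cdot/h)$, and consider
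\begin{equation}\label{eq:visc}
u_t+uu_x+P_x=\eps u_{xx},
\end{equation}
with $P$ as in \eqref{eq:CH}. Xin and Zhang \cite{XZ} proved the following for every $u_0\in H^1(\R)$, see also \cite{CHK}. Equation \eqref{eq:visc} with datum $u_0^\eps=j_\eps*u_0$ has a unique solution $u^\eps\in C([0,\infty),H^\infty)$. Along some sequence $\eps_n\to0$ these solutions converge locally uniformly to a weak solution $u$ of \eqref{eq:CH} with $\|u(t)\|_{H^1}\leq\|u_0\|_{H^1}$ and $u_x\leq C(1+1/t)$. We call $u$ the dissipative solution. For its uniqueness, which our proofs do not use, see \cite{J,Gr}.

\subsection{Convergence rates for dissipative solutions}
For scalar conservation laws with $BV$ data, the viscous approximation converges at the rate $\sqrt\eps$ by Kuznetsov's theorem \cite{K}. For the CH equation, to our knowledge, no rate valid up to wave breaking has been known, even for smooth data. The proofs in \cite{XZ,CHK} rely on compactness, as does the convergence proof for the difference scheme in \cite{CKR}. For the simpler Hunter--Saxton equation, the viscous limit of a single ramp was studied in \cite{HZ}. Rates that survive wave breaking were obtained for that equation in \cite{Ch,CG}, under a condition on the $L^2$-modulus of continuity of $u_{0,x}$. They concern methods that project the datum once and then solve the inviscid Lagrangian system. Viscosity, in contrast, removes energy everywhere and at all times, and one has to show that little energy is removed before it is due to break.

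Here we determine the rate for the CH equation. We measure the error in the norm
\[
\|f\|_*=\sup_{x\in\R}\|f\|_{L^2(x,x+1)},
\]
uniformly on bounded time intervals. It is $\mathcal O(\eps^{1/5})$ if $u_{0,x}\in BV(\R)$, which includes all multipeakons. It is $\mathcal O(\eps^{s/(3s+2)})$ if $u_0\in H^{1+s}(\R)$, $0<s\leq1$, and $u_{0,x}$ is bounded from above, as it always is for $s>\frac12$. None of these exponents can be improved. For arbitrary $u_0\in H^1(\R)$ we obtain an estimate in terms of the $L^2$-modulus of continuity of $u_{0,x}$.

The main idea is taken from the numerical method of Grunert, Nordli, and Solem \cite{GNS} for conservative solutions of the Hunter--Saxton equation. They interpolate both $u$ and the cumulative energy $F$ piecewise linearly, accept that $u_x^2=F_x$ turns into $u_x^2\leq F_x$, and evolve the result along characteristics. We use the slack in this inequality to bound the viscous dissipation.

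To see how, consider the viscous Hunter--Saxton equation $q_t+uq_x+\frac12q^2=\eps q_{xx}$, where $q=u_x$. Let $Y(t)$ be the length of a cell between two characteristics, and ignore for the moment the viscous flux through its endpoints. The inequality $u_x^2\leq F_x$ for the interpolants then says that $Y''\geq (Y')^2/(2Y)$, so $\sqrt Y$ is convex. On the other hand, $(1+\frac12(t_1-t)q)_+^2$ is a convex entropy for each $t_1$. If $r_0$ is the slope of the interpolated datum, these two facts give
\[
\int_{\rm cell}\Big(1+\frac{t_1}2r_0\Big)_+^2\d x\leq Y(t_1)\leq\int_{\rm cell}\Big(1+\frac{t_1}2u_{0,x}\Big)_+^2\d x .
\]
The right side is the length of the cell in the dissipative solution, and the two sides differ by at most $t_1^2/4$ times the slack. Most of the work goes into the endpoint fluxes, since an endpoint can be absorbed by a breaking front.

We also use relative entropies \cite{D1}, a decomposition into level sets as in kinetic formulations \cite{LPT}, and the square root of the Jacobian as a variable \cite{L}. Section~\ref{sec:apriori} contains the bounds on the dissipation and on the lengths of cells. Section~\ref{sec:conv} derives the error estimates from them, and Section~\ref{sec:ex} shows that the rates are optimal.

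\section{Viscous solutions of the Camassa--Holm equation}
\noindent Fix $E,T>0$. By a \emph{smooth solution} we mean a solution $u\in C([0,T],H^\infty)$ of \eqref{eq:visc} with $0\leq\eps\leq1$ and $\|u(0)\|_{H^1}\leq E$. Positive constants $c,C$ depend only on $E$ and on an upper bound for $T$. Given $M\geq1$, we write $C_M$ for constants of the form $CM^p$ with an absolute exponent $p$. All of these may change from line to line.

\begin{definition}\label{def:P}
Let $\p$ denote piecewise linear interpolation on an increasing grid $\{x_i\}_{i\in\mathbb Z}$ with $x_i\to\pm\infty$ as $i\to\pm\infty$. For $u_0\in H^1(\R)$ and $F_0(x)=\int_{-\infty}^xu_{0,x}^2$, the slack of the projection is
\[
S=\int_\R\big((\p F_0)_x-(\p u_0)_x^2\big)\d x=\|u_{0,x}-(\p u_0)_x\|_2^2 .
\]
For a function $r$ on $\R$ we put $V(r)=1+\sup_xT.V.(r;[x,x+1])$.
\end{definition}

For a smooth solution let $q=u_x$, $q_0=q(0,\cdot)$, and $A=u^2-P$. A dot denotes $\partial_t+u\partial_x$. Since $P_{xx}=-A-\frac12q^2$, we have
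\begin{equation}\label{eq:q}
\dot q+\tfrac12q^2=A+\eps q_{xx}.
\end{equation}
Let $y(t,\xi)$ be the characteristics of $u$, and set
\[
J=y_\xi,\qquad U=u(t,y),\qquad \A=A(t,y),\qquad Q=P_x(t,y).
\]
Then $J_t=q(t,y)J$. Wherever a solution $a$ of the linear equation
\begin{equation}\label{eq:lin}
a_{tt}=\tfrac12\A a
\end{equation}
is nonzero, $r=2a_t/a$ solves the inviscid counterpart of \eqref{eq:q},
\begin{equation}\label{eq:ric}
r_t+\tfrac12r^2=\A .
\end{equation}

\begin{definition}\label{def:acc}
Let $a(t,\xi)$ solve \eqref{eq:lin} with $a=1$ and $a_t=\frac12q_0$ at $t=0$. Let $\tau(\xi)$ be its first zero, with $\tau=\infty$ if there is none. The predicted Jacobian is $\hat J=a^2\one_{t<\tau}$. For $\delta>0$ we call the smooth solution $\delta$-accurate if $\eps\leq\delta^5$ and
\[
\Big|\int_{\xi_1}^{\xi_2}(J-\hat J)(t,\xi)\d\xi\Big|\leq\delta^2\qquad\text{for }0\leq t\leq T,\quad 0\leq\xi_2-\xi_1\leq1 .
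\]
\end{definition}

\begin{remark}\label{rem:inviscid}
If $\eps=0$, then $J=a^2=\hat J$. A smooth inviscid solution is therefore $\delta$-accurate for every $\delta>0$.
\end{remark}

\subsection{A priori bounds of the viscous solutions}\label{sec:apriori}
The first lemma collects variants of the estimates in \cite{XZ}.

\begin{lemma}\label{lem:basic}
Every smooth solution satisfies
\begin{gather}
\|u(t)\|_{H^1}^2+2\eps\int_0^t\|q\|_{H^1}^2\d t'=\|u(0)\|_{H^1}^2,\label{eq:energy}\\
|u|+|P|+|P_x|+|y-\xi|+\|A\|_2+\|A_x\|_1+\|A_x\|_2\leq C,\label{eq:bounds}\\
\int_0^T\!\!\int_\R q^2\one_{|q|>k}\d x\d t\leq\frac Ck\qquad\text{for all }k>0.\label{eq:weak3}
\end{gather}
If $q_0\leq M$, and if $r$ solves \eqref{eq:ric} on $[0,t_1]$ with $r(0)\leq M$, then
\begin{equation}\label{eq:oleinik}
q\leq C+\frac2{t+2/M},\qquad -C-\frac2{t_1-t}\leq r\leq C+\frac2{t+2/M}.
\end{equation}
In particular, $q\leq C_M$, and $J(t',\xi)\leq C_MJ(t,\xi)$ for $t\leq t'$.
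\end{lemma}

\begin{proof}
Integrating
\begin{equation}\label{eq:local}
(u^2+q^2)_t+(uq^2+2uP)_x=\eps(u^2+q^2)_{xx}-2\eps(q^2+q_x^2)
\end{equation}
gives \eqref{eq:energy}, and \eqref{eq:bounds} follows from Young's inequality. The upper bounds in \eqref{eq:oleinik} hold by comparison, because their right side $h$ satisfies $h'+\frac12h^2\geq\frac12C^2\geq\sup|A|$. Reversing time gives the lower bound.

For \eqref{eq:weak3}, define $\eta$ by $\eta(0)=0$ and $\eta'(q)=\min(|q|/k,1)$. Then
\[
\eta(q)_t+(u\eta(q))_x=\tfrac12|q|(|q|-k)_++A\eta'(q)+\eps\eta'(q)q_{xx}.
\]
Integrate, and use $|\eta|\leq q^2/(2k)$, $|\eta'|\leq|q|/k$, $|\eta''|\leq1/k$, and \eqref{eq:energy}. This yields $\iint|q|(|q|-k)_+\leq C/k$. Now replace $k$ by $k/2$.
\end{proof}

Next we average the equation around a characteristic, in the spirit of \cite{D2}.

\begin{lemma}\label{lem:U}
If $0<\delta\leq1$ and $\eps\leq\delta^5$, then
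\[
\Big|U(t,\xi)-U(0,\xi)+\int_0^tQ(t',\xi)\d t'\Big|\leq C\delta .
\]
\end{lemma}

\begin{proof}
Let $h=\delta^3$, $y=y(t,\xi)$, $\bar U(t)=\int j_h(x-y)u\d x$, and $e_h(t)=\int_{|x-y|<h}q^2\d x$. By \eqref{eq:weak3} with $k=1/\delta$ we have $\int_0^Te_h\d t\leq C\delta$. For $|x-y|<h$ we have $|u-U|\leq\sqrt{he_h}$ and $|P_x-Q|\leq C(h+e_h)$. Hence $|\bar U-U|\leq C\delta$, and
\[
\bar U'+Q=-\int j_h(x-y)\big((u-U)q+P_x-Q\big)\d x-\eps\int j_h'(x-y)q\d x
\]
is bounded by $C(h+e_h+\eps h^{-3/2}\sqrt{e_h})$. The time integral of this bound is at most $C(\delta+\eps\delta^{-4})$.
\end{proof}

For the rest of this subsection assume that $\eps>0$ and $q_0\leq M$. Let $r_0\leq M$ be a smooth function in $L^2(\R)$ with $V=V(r_0)<\infty$. In the main application $r_0$ is a mollification of $(\p u_0)_x$. Fix $t_1\in(0,T]$ and put $\sigma=t_1-t$. We identify functions of $(t,\xi)$ and of $(t,x)$ through $x=y(t,\xi)$.

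We first construct the convex entropy. Let $\alpha,\beta$ solve \eqref{eq:lin} on $[0,t_1]$ with
\[
(\alpha,\dot\alpha)=(1,0),\qquad(\beta,\dot\beta)=(0,-1)\qquad\text{at }t=t_1 .
\]
Then $|\alpha|+|\dot\beta|\leq C$ and $|\beta|\leq C\sigma$. Since Wronskians are constant, every solution $a$ of \eqref{eq:lin} satisfies
\begin{equation}\label{eq:wron}
\dot a\beta-a\dot\beta=a(t_1).
\end{equation}
Let $\Omega$ be the set of $(t,\xi)$ for which $\beta(\cdot,\xi)>0$ on $[t,t_1)$, and define
\[
b=\tfrac12\beta q-\dot\beta,\qquad B=b_+\one_\Omega,\qquad \Xi=|\alpha_x|+|\beta_x|+|(\dot\beta)_x| .
\]

\begin{lemma}[Upper function]\label{lem:B}
We have $\|\Xi(t)\|_{L^2(\mathrm dx)}\leq C_M$. The function $B$ is locally Lipschitz, $B\leq C_M$, $B(t_1,\cdot)=1$, and $B(0,\xi)^2=\hat J(t_1,\xi)$. Moreover,
\begin{equation}\label{eq:B}
(B^2)_t+(uB^2)_x=\eps\beta Bq_{xx},\qquad
\big|(\beta B)_x-\tfrac12\beta^2q_x\one_{B>0}\big|\leq C_M\Xi .
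\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:lin} in $\xi$ gives
\[
\Xi(t)\leq C\int_t^{t_1}|A_x(t',y(t'))|\frac{J(t')}{J(t)}\d t'.
\]
As $\mathrm dx=J(t)\d\xi$, the squared $L^2(\mathrm dx)$-norm of the integrand is at most $C_M\|A_x(t')\|_2^2$. This proves the first claim.

The set $\Omega$ is relatively open and contains $\{t=t_1\}$. The zeros of $\beta$ are simple, so at a boundary point of $\Omega$ we have $\beta=0<\dot\beta$, and hence $b<0$. Thus $B$ vanishes near the boundary of $\Omega$ and is locally Lipschitz. By \eqref{eq:q} and \eqref{eq:lin},
\begin{equation}\label{eq:b}
\dot b=-\tfrac12qb+\tfrac12\eps\beta q_{xx},
\end{equation}
which gives the equation for $B^2$. Where $B>0$ we have $2\dot\beta<\beta q\leq C_M$, so that $B+|\beta q|\leq C_M$. The bound on $(\beta B)_x$ follows by differentiation.

Finally, let $a$ be as in Definition~\ref{def:acc}. Then $b(0,\xi)=a(t_1,\xi)$ by \eqref{eq:wron}. If $a>0$ on $[0,t_1]$, then $\beta/a$ decreases strictly to zero by \eqref{eq:wron}, so $(0,\xi)\in\Omega$. Conversely, if $(0,\xi)\in\Omega$ and $a(t_1)>0$, then $a/\beta$ increases, so $a>0$ on $[0,t_1]$. Hence $B(0,\xi)^2=\hat J(t_1,\xi)$.
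\end{proof}

Now we evolve $r_0$ along the characteristics. Let $\bar a$ solve \eqref{eq:lin} with $\bar a=1$ and $\bar a_t=\frac12r_0$ at $t=0$. Its final slope is
\[
\kappa_0(\xi)=\begin{cases}2\bar a_t(t_1,\xi)/\bar a(t_1,\xi),&\text{if }\bar a(\cdot,\xi)>0\text{ on }[0,t_1],\\-\infty,&\text{otherwise.}\end{cases}
\]
By \eqref{eq:oleinik}, $\kappa_0\leq C_M$. For real $\kappa\leq\kappa_0(\xi)$ define
\[
a_\kappa=\alpha-\frac\kappa2\beta,\quad \rho_\kappa=\frac{2\dot a_\kappa}{a_\kappa},\quad w_\kappa=\frac\beta{a_\kappa},\quad\gamma_\kappa=\frac{w_\kappa^2}2,\quad L_\kappa=\frac{2b}{a_\kappa}-\frac1{a_\kappa^2}.
\]
As a function of $q$, $L_\kappa$ is the tangent to $B^2$ at $q=\rho_\kappa$. Its source term below is a multiple of $F_x-2\rho_\kappa u_x+\rho_\kappa^2$, where $F_x=q^2$. The nonnegativity of this expression is the linear form of the inequality $u_x^2\leq F_x$.

\begin{lemma}[Lower functions]\label{lem:L}
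Let $t<t_1$ and $\kappa\leq\kappa_0(\xi)$. Then $a_\kappa>0$, $L_\kappa\leq B^2$, and
\begin{gather}
(L_\kappa)_t+(uL_\kappa)_x=\tfrac12w_\kappa(q-\rho_\kappa)^2+\eps w_\kappa q_{xx},\label{eq:L}\\
\partial_\kappa w_\kappa=\gamma_\kappa,\qquad\partial_\kappa L_\kappa=\gamma_\kappa(q-\rho_\kappa),\qquad \lim_{\kappa\to-\infty}w_\kappa=\lim_{\kappa\to-\infty}L_\kappa=0.\label{eq:dk}
\end{gather}
With $g=\sigma/(1+\sigma|\kappa|)$ we have
\begin{equation}\label{eq:w}
cg\leq w_\kappa\leq C_Mg,\qquad|\rho_\kappa|\leq\frac{C_M}\sigma,\qquad\int_{-\infty}^{\kappa_0}\big(\gamma_\kappa+|\partial_x\gamma_\kappa|\big)\d\kappa\leq C_M(1+\Xi).
\end{equation}
\end{lemma}

\begin{proof}
As $\bar a>0$, we have $\beta>0$ on $[0,t_1)$. Therefore
\[
a_\kappa=\frac{\bar a}{\bar a(t_1)}+\frac{\kappa_0-\kappa}2\beta\geq\frac1{C_M},
\]
where we applied \eqref{eq:oleinik} to $2\bar a_t/\bar a$. For $\kappa\leq0$ we also have $a_\kappa\geq\frac12|\kappa|\beta-C$. Hence $a_\kappa\geq(1+|\kappa|\beta)/C_M$ for all $\kappa\leq\kappa_0$. This gives $L_\kappa\leq b_+^2=B^2$, the two limits, and the upper bound on $w_\kappa$.

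By \eqref{eq:wron}, $b-1/a_\kappa=\frac12\beta(q-\rho_\kappa)$. The derivative of $1/a_\kappa$ along characteristics is $-\rho_\kappa/(2a_\kappa)$. Together with \eqref{eq:b}, these identities yield \eqref{eq:L} and the derivatives in \eqref{eq:dk}.

Again by \eqref{eq:wron}, $w_\kappa=\int_t^{t_1}a_\kappa^{-2}\d t'$. Since $a_\kappa\leq C(1+\sigma|\kappa|)$, we get $w_\kappa\geq cg$. The function $\rho_\kappa$ solves \eqref{eq:ric} with $\rho_\kappa(t_1)=\kappa$. Thus $\rho_\kappa(0)\leq\rho_{\kappa_0}(0)=r_0\leq M$, and \eqref{eq:oleinik} applies. Finally,
\[
\partial_x\gamma_\kappa=(\alpha\beta_x-\beta\alpha_x)\frac\beta{a_\kappa^3},\qquad\frac\beta{a_\kappa^3}=\partial_\kappa a_\kappa^{-2},
\]
so the integral in \eqref{eq:w} is at most $w_{\kappa_0}+C\Xi a_{\kappa_0}^{-2}$.
\end{proof}

The next proposition is the central estimate. It bounds the dissipation on the set $B>0$, where the solution is predicted not to break by time $t_1$.

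\begin{proposition}\label{prop:diss}
Let $\eps V^2\leq1$, $\bar x\in\R$, and $\omega(x)=e^{-|x-\bar x|}$. Then
\[
W:=\eps\int_0^{t_1}\!\!\int_\R\omega\beta^2q_x^2\one_{B>0}\d x\d t\leq C\|q_0-r_0\|_2^2+C_M(\eps V^2)^{2/5}.
\]
\end{proposition}

\begin{proof}
Put $K=(\eps V^2)^{-1/5}\geq1$, so that
\begin{equation}\label{eq:K}
\sqrt\eps\leq V\sqrt{\eps K}=K^{-2}=(\eps V^2)^{2/5}.
\end{equation}
We write $\kk=(1+\kappa^2)^{1/2}$.

\emph{Step 1: Level sets.} Let $\vartheta$ solve $\vartheta_t=\A\cos^2\vartheta-\frac12\sin^2\vartheta$ with $\vartheta(0)=\arctan r_0$. It equals $\arctan(2\bar a_t/\bar a)$ until $\bar a$ vanishes, and it can cross $\pm\pi/2$ only downwards. Thus $\arctan\kappa_0=\max(\vartheta(t_1),-\pi/2)$. This function of $\xi$ is locally Lipschitz, with derivative bounded by $C(|r_0'|+\int_0^{t_1}|\A_\xi|\d t)$. By the area formula and \eqref{eq:bounds}, the weighted count $n(\kappa)=\sum_{\kappa_0(\xi)=\kappa}\omega(\xi)$ satisfies
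\[
\int_\R n(\kappa)\kk^{-2}\d\kappa\leq CV .
\]
Choose $\kappa_1\in[-2K,-K]$ with $n(\kappa_1)\leq CKV$, and set
\[
I_\kappa=\{\xi:\kappa_0(\xi)>\max(\kappa,\kappa_1)\},\qquad N(\kappa)=\sum_{\xi\in\partial I_\kappa}\omega(\xi).
\]
Then $N(\kappa)\leq n(\max(\kappa,\kappa_1))$, and $N(\kappa)=0$ for $\kappa>C_M$. Consequently
\begin{equation}\label{eq:N}
\int_\R N\kk^{-2}\d\kappa\leq CV,\qquad\int_\R N\kk^{-3/2}\d\kappa\leq C_MV\sqrt K .
\end{equation}
In particular, $\partial I_\kappa$ is locally finite for almost every $\kappa$.

\emph{Step 2: A mixture of lower functions.} Let $d_\kappa(t,x)$ be the distance from $x$ to $y(t,\R\setminus I_\kappa)$, infinite if that set is empty. For $t<t_1$ define
\[
\ell=\sqrt{\eps\sigma},\qquad\varphi_\kappa=\min(d_\kappa/\ell,1)^2,\qquad\Lambda=\int_\R\varphi_\kappa\gamma_\kappa(q-\rho_\kappa)\d\kappa ,
\]
where the integrand is zero if $\varphi_\kappa=0$. At a fixed point, $\varphi_\kappa$ is nonincreasing in $\kappa$, constant for $\kappa\leq\kappa_1$, and zero for $\kappa\geq\kappa_0$. Hence $\nu=-\partial_\kappa\varphi_\kappa$ is a nonnegative measure on $[\kappa_1,\kappa_0]$ of mass at most one. By \eqref{eq:dk}, $\Lambda=\int L_\kappa\d\nu\leq B^2$. Therefore
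\[
\G(t)=\int_\R\omega(B^2-\Lambda)\d x
\]
has a nonnegative integrand.

For $t$ bounded away from $t_1$, the $\varphi_\kappa$ are uniformly Lipschitz, while $\gamma_\kappa(q-\rho_\kappa)$ and its first derivatives are $\mathcal O(\kk^{-2})$. We may thus differentiate under the integral. The $\kappa$-derivative of \eqref{eq:L} gives
\begin{equation}\label{eq:Lambda}
\Lambda_t+(u\Lambda)_x=\frac12\int w_\kappa(q-\rho_\kappa)^2\d\nu+\int\dot\varphi_\kappa\gamma_\kappa(q-\rho_\kappa)\d\kappa+\eps q_{xx}\int\varphi_\kappa\gamma_\kappa\d\kappa .
\end{equation}

\emph{Step 3: Lower bounds for the three terms.} Let $f=\max(-q,0)$, and let $\bar q=C_M$ be an upper bound for $q$. Choose $R=C_M/\sigma$ larger than $\bar q$, $1/\sigma$, and all $|\rho_\kappa|$. Since $\int w_\kappa\d\nu=\int\varphi_\kappa\gamma_\kappa\d\kappa$, the first term in \eqref{eq:Lambda} is at least
\begin{equation}\label{eq:t1}
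\frac18f^2\one_{f\geq2R}\int\varphi_\kappa\gamma_\kappa\d\kappa .
\end{equation}

For fixed $t$ and almost every $\kappa$, split $\{0<d_\kappa<\ell\}$, up to a discrete set, into disjoint intervals $Z$ on which $d_\kappa=|x-y(t,\xi_Z)|$. Here $\xi_Z\in\partial I_\kappa$, and $y(t,\xi_Z)$ is an endpoint of $Z$. Each boundary point occurs at most twice, $|Z|\leq\ell$, and $\omega$ is comparable to $\omega(\xi_Z)$ on $Z$.

Outside these intervals $\dot\varphi_\kappa=0$ almost everywhere. On $Z$ we have $\dot\varphi_\kappa=2d_\kappa\dot d_\kappa/\ell^2+\varphi_\kappa/\sigma$, and $\dot d_\kappa$ is the integral of $q$ over the segment between $y(t,\xi_Z)$ and $x$. Hence
\[
-\frac2\ell\int_Zf\d x\leq\dot\varphi_\kappa\leq3R,\qquad-(f+R)\leq q-\rho_\kappa\leq2R .
\]
The negative part of the product therefore satisfies
\begin{equation}\label{eq:t2}
\int_Z\big(\dot\varphi_\kappa(q-\rho_\kappa)\big)_-\d x\leq7R\int_Z(f+R)\d x .
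\end{equation}

For the third term we drop the index $\kappa$. The function $\varphi$ vanishes to second order at the boundary of $y(t,I_\kappa)$, and all its corners are concave. Thus $\eps\varphi_{xx}\leq\frac2\sigma\sum_Z\one_Z$ as measures. Two integrations by parts give
\begin{equation}\label{eq:t3}
\begin{split}
\eps\int\omega\gamma\varphi q_{xx}\d x&\geq-\frac2\sigma\sum_Z\int_Z\omega\gamma(\bar q-q)\d x\\
&\quad-\eps\int(\omega\gamma)_x\big(\varphi q_x+\varphi_x(\bar q-q)\big)\d x .
\end{split}
\end{equation}
By \eqref{eq:w}, Lemma~\ref{lem:B}, and $|\varphi_x|\leq2/\ell$, the $\kappa$-integral of the last term is bounded in absolute value by $C_M(\eps\|q_x\|_2+\sqrt{\eps/\sigma})$.

Now combine \eqref{eq:B} with \eqref{eq:Lambda}--\eqref{eq:t3}. Using $|u\omega_x|\leq C\omega$ and $cg^2\leq\gamma_\kappa\leq C_Mg^2$, we obtain
\begin{equation}\label{eq:G}
\begin{split}
\G'+\frac\eps2\int\omega\beta^2q_x^2\one_{B>0}\d x&\leq C\G+C_M\big(\eps\|q_x\|_2+\sqrt{\eps/\sigma}\big)\\
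&\quad+\int_\R g^2\sum_Z\omega(\xi_Z)X_Z\d\kappa,
\end{split}
\end{equation}
where
\[
X_Z=\int_Z\Big(\frac{C_M}\sigma(f+R)-\frac{d_\kappa^2}{C_M\eps\sigma}f^2\one_{f\geq2R}\Big)\d x .
\]
By \eqref{eq:energy}, the second term on the right of \eqref{eq:G} has time integral at most $C_M\sqrt\eps$.

\emph{Step 4: The endpoint terms.} Let $k=K(1+\sigma|\kappa|)^{-1/4}$. Where $f<2R$, the integrand of $X_Z$ is at most $C_M\sigma^{-2}$. Where $f\geq2R$, it is at most $C_Mf/\sigma$. Maximizing over $f$ shows that it is then also at most $C_M\eps/(\sigma d_\kappa^2)$. Since $\int_0^\infty\min(k,\eps/z^2)\d z=2\sqrt{\eps k}$, we find
\[
X_Z\leq C_M\Big(\frac{\sqrt\eps}{\sigma^{3/2}}+\frac{\sqrt{\eps k}}\sigma+\frac1\sigma\int_Zf\one_{f>k}\d x\Big).
\]
We insert this into \eqref{eq:G} and integrate in time. Up to a factor $C_M$, the first two terms contribute
\begin{align*}
\sqrt\eps\int_\R N\int_0^{t_1}\frac{\sigma^{1/2}\d\sigma}{(1+\sigma|\kappa|)^2}\d\kappa&\leq C\sqrt\eps\int_\R N\kk^{-3/2}\d\kappa,\\
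\sqrt{\eps K}\int_\R N\int_0^{t_1}\frac{\sigma\d\sigma}{(1+\sigma|\kappa|)^{17/8}}\d\kappa&\leq C\sqrt{\eps K}\int_\R N\kk^{-2}\d\kappa .
\end{align*}
By \eqref{eq:N}, both are at most $C_MV\sqrt{\eps K}$. For the third term we use that the intervals $Z$ are disjoint, substitute $z=\sigma|\kappa|$, and apply \eqref{eq:weak3}. Up to a factor $C_M$, it contributes at most
\[
\int_0^\infty\frac1{(1+z)^2}\int_0^{t_1}\!\!\int_\R f\one_{f>K(1+z)^{-1/4}}\d x\d t\d z\leq\frac C{K^2}\int_0^\infty\frac{\mathrm dz}{(1+z)^{3/2}} .
\]
Gronwall's inequality, $\G\geq0$, and \eqref{eq:K} now give $W\leq C\G(0)+C_MK^{-2}$.

\emph{Step 5: The initial gap.} Let $t=0$. Replacing $\varphi_\kappa$ by $\one_{I_\kappa}$ turns $\Lambda$ into $\Lambda^0=L_{\kappa_0}\one_{\kappa_0>\kappa_1}$. We have $q_0-\rho_\kappa\leq2R$ and $g^2\sigma^{-1/2}\leq g^{3/2}\leq C\kk^{-3/2}$. Hence
\[
\int\omega(\Lambda^0-\Lambda)\d x\leq C_M\int_\R N\ell Rg^2\d\kappa\leq C_MV\sqrt{\eps K}.
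\]
Where $\kappa_0>\kappa_1$,
\[
B^2-\Lambda^0\leq(b-1/a_{\kappa_0})^2=\tfrac14\beta^2(q_0-r_0)^2 .
\]
Elsewhere $\Lambda^0=0$, and the last part of the proof of Lemma~\ref{lem:B}, applied to $\bar a$, shows that
\[
B\leq C|q_0-r_0|+\bar a(t_1)\one_{\kappa_0>-\infty}.
\]
If $-\infty<\kappa_0\leq\kappa_1$, then $\bar a(t_1)=2|\bar a_t(t_1)|/|\kappa_0|\leq C(1+|r_0|)/K$. Since $\|r_0\|_2\leq E+\|q_0-r_0\|_2$, we conclude that $\G(0)\leq C\|q_0-r_0\|_2^2+C_MK^{-2}$.
\end{proof}

\begin{corollary}\label{cor:acc}
The solution is $\delta$-accurate whenever
\[
\delta\geq C\|q_0-r_0\|_2+C_M(\eps V^2)^{1/5}.
\]
\end{corollary}

\begin{proof}
The integral in Definition~\ref{def:acc} is bounded by $C$, so we may assume that $\eps V^2\leq1$. Take $\bar x=\xi_1$. Choose Lipschitz functions $\psi^\pm$, supported within distance $C$ of $\bar x$, with
\[
0\leq\psi^-\leq\one_{[y(t_1,\xi_1),y(t_1,\xi_2)]}\leq\psi^+\leq1,\quad\|\psi^+-\psi^-\|_1\leq C\sqrt\eps,\quad\|\psi^\pm_x\|_2^2\leq\frac C{\sqrt\eps}.
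\]
Let $\psi$ solve $\dot\psi=0$ with $\psi(t_1)=\psi^\pm$. Then $\omega\geq c$ on the support of $\psi$. Moreover, $\|\psi_x(t)\|_2^2\leq C_M/\sqrt\eps$, because $J(t_1)\leq C_MJ(t)$. By Lemma~\ref{lem:B} and the Cauchy--Schwarz inequality,
\begin{align*}
\Big|\int\psi^\pm\d x-\int\psi^\pm(y(t_1,\xi))&\hat J(t_1,\xi)\d\xi\Big|=\eps\Big|\int_0^{t_1}\!\!\int(\psi\beta B)_xq_x\d x\d t\Big|\\
&\leq CW+C_M\eps\int_0^{t_1}\big(\|\psi_x\|_2^2+\|q_x\|_2\big)\d t\\
&\leq CW+C_M\sqrt\eps .
\end{align*}
As $\hat J\geq0$, it follows that $|\int_{\xi_1}^{\xi_2}(J-\hat J)(t_1,\xi)\d\xi|\leq CW+C_M\sqrt\eps$. Now apply Proposition~\ref{prop:diss}, whose constants do not depend on $t_1$.
\end{proof}

\subsection{Convergence of the viscous solutions}\label{sec:conv}
We show next that two accurate solutions with nearby data stay close. Their viscosities may differ. Quantities belonging to the second solution carry a tilde.

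\begin{proposition}\label{prop:stab}
Let $u,\tilde u$ be $\delta$-accurate smooth solutions with $\|u(0)-\tilde u(0)\|_{H^1}\leq\delta$. Put $\mu=1+|q_0|+|\tilde q_0|$. Then, on $[0,T]$,
\[
\|u-\tilde u\|_*\leq C\delta,\qquad|a-\tilde a|+|a_t-\tilde a_t|\leq C\big(|q_0-\tilde q_0|+\mu\delta\big).
\]
\end{proposition}

\begin{proof}
The functions $a,\tilde a$ and their time derivatives are bounded by $C\mu$, so we may assume that $\delta\leq1$. Throughout, $0\leq\xi_2-\xi_1\leq1$.

\emph{Step 1: From lengths to energies.} Let $e=q(t,y)^2J$ and $\hat e=4a_t^2\one_{t<\tau}$. The function $\hat J_t$ is Lipschitz in time, and
\begin{equation}\label{eq:Jtt}
\hat J_{tt}=\tfrac12\hat e+\A\hat J,\qquad-Q_\xi=\tfrac12e+\A J .
\end{equation}
Put $Y(t)=\int_{\xi_1}^{\xi_2}(J-\hat J)\d\xi$. Then $|Y|\leq\delta^2$ and $Y'(0)=0$. Since $J_t=U_\xi$, Lemma~\ref{lem:U} gives $|Y'(t)-Y'(t')|\leq C(\delta+|t-t'|)$. Hence $|Y'|\leq C\delta$: for $t\leq\delta$ compare with $t'=0$, and for $t>\delta$ use the mean value theorem on $[t-\delta,t]$. By Lemma~\ref{lem:U} and \eqref{eq:Jtt},
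\[
Y'(t)=\int_0^t\!\!\int_{\xi_1}^{\xi_2}\Big(\frac12(e-\hat e)+\A(J-\hat J)\Big)\d\xi\d t'+\mathcal O(\delta).
\]
The term containing $\A$ is $\mathcal O(\delta^2)$, by an integration by parts and $\|\A_\xi\|_1\leq C$. Therefore
\begin{equation}\label{eq:ehat}
\Big|\int_0^t\!\!\int_{\xi_1}^{\xi_2}(e-\hat e)\d\xi\d t'\Big|\leq C\delta,
\end{equation}
and the same holds for $\tilde u$.

\emph{Step 2: The predicted energies.} Define
\[
D(t)=\sup_{t'\leq t,\ \xi\in\R}\Big(|y-\tilde y|(t',\xi)+|U-\tilde U|(t',\xi)+\Big|\int_0^{t'}(\A-\tilde\A)(\cdot,\xi)\Big|\Big),
\]
which is finite by \eqref{eq:bounds}. Put $\Delta(t)=\delta+\int_0^tD$ and $\zeta=|q_0-\tilde q_0|+\mu\Delta(t)$. The difference $z=a-\tilde a$ solves $2z_{tt}=\A z+(\A-\tilde\A)\tilde a$. An integration by parts gives $|\int_0^t(\A-\tilde\A)\tilde a|\leq C\mu D(t)$. By Gronwall's inequality,
\begin{equation}\label{eq:z}
|z_t(t)|\leq C\big(|q_0-\tilde q_0|+\mu D(t)\big),\qquad\sup_{[0,t]}|z|\leq\int_0^t|z_t|\d t'\leq C\zeta .
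\end{equation}
We claim that
\begin{equation}\label{eq:kill}
\int_0^t\big|a_t^2\one_{t'<\tau}-\tilde a_t^2\one_{t'<\tilde\tau}\big|\d t'\leq C\mu\zeta .
\end{equation}
Up to the time $\min(\tau,\tilde\tau,t)$ this follows from \eqref{eq:z}. By symmetry, it remains to bound $\int_\tau^{t_2}\tilde a_t^2$ when $\tau<t_2=\min(\tilde\tau,t)$. The quantity $|a|+|a_t|$ stays comparable to its initial value, so $a_t(\tau)\leq-c(1+|q_0|)$. Thus there is $c_0=c_0(E,T)>0$ such that
\[
a(t')\leq-c(1+|q_0|)(t'-\tau)\qquad\text{for }\tau\leq t'\leq\min(\tau+c_0,T).
\]
If $t_2\leq\tau+c_0$, then $0\leq\tilde a\leq|z|\leq C\zeta$ on $[\tau,t_2]$, and
\[
\int_\tau^{t_2}\tilde a_t^2\d t'=\big[\tilde a\tilde a_t\big]_\tau^{t_2}-\frac12\int_\tau^{t_2}\tilde\A\tilde a^2\d t'\leq C\mu\zeta .
\]
Otherwise $1+|q_0|\leq C|z(\tau+c_0)|\leq C\zeta$. Then $\mu\leq C\zeta$, and the trivial bound $C\mu^2$ suffices. This proves \eqref{eq:kill}. Integrating it in $\xi$ and using \eqref{eq:ehat}, we get
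\begin{equation}\label{eq:ediff}
\Big|\int_0^t\!\!\int_{\xi_1}^{\xi_2}(e-\tilde e)\d\xi\d t'\Big|\leq C\Delta(t).
\end{equation}

\emph{Step 3: The nonlocal terms.} Writing $x=y(t,\xi)$, we see that
\[
|u-\tilde u|(t,x)\leq D(t)+\int_{x-D(t)}^{x+D(t)}|\tilde q(t,x')|\d x'.
\]
By Young's inequality,
\begin{equation}\label{eq:euler}
\|(u-\tilde u)(t)\|_*\leq CD(t).
\end{equation}
The functions $G*u^2$ and $G'*u^2$ have Lipschitz constant at most $C$. By \eqref{eq:euler}, they differ from $G*\tilde u^2$ and $G'*\tilde u^2$ by at most $CD(t)$. So they contribute at most $CD(t)$ to $P(t,y)-\tilde P(t,\tilde y)$ and to $Q-\tilde Q$.

The remaining parts of $P(t,y)$ and $Q$ are linear combinations of
\[
\int_\xi^\infty\Gamma e\d\eta\quad\text{and}\quad\int_{-\infty}^\xi\Gamma e\d\eta,\qquad\Gamma(t,\eta)=\exp\big(-|y(t,\eta)-y(t,\xi)|\big).
\]
We treat the first integral; the second is symmetric. We have $\int|\Gamma-\tilde\Gamma|\tilde e\d\eta\leq CD(t)$. By \eqref{eq:ediff}, the function $\Theta(t,\eta)=\int_0^t\int_\xi^\eta(e-\tilde e)$ satisfies $|\Theta|\leq C(1+\eta-\xi)\Delta(t)$. Furthermore,
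\[
\int_0^t\!\!\int_\xi^\infty\Gamma(e-\tilde e)\d\eta\d t'=-\int_\xi^\infty(\Gamma_\eta\Theta)(t,\eta)\d\eta+\int_0^t\!\!\int_\xi^\infty\Gamma_{t\eta}\Theta\d\eta\d t' .
\]
Here $|\Gamma_\eta|+|\Gamma_{t\eta}|\leq C(1+|q(t,y)|)\Gamma J$. The change of variables $x=y(\cdot,\eta)$ and \eqref{eq:bounds} show that the right side is at most $C\Delta(t)$ in absolute value. Thus
\[
\Big|\int_0^t\big(P(t',y)-\tilde P(t',\tilde y)\big)\d t'\Big|+\Big|\int_0^t(Q-\tilde Q)\d t'\Big|\leq C\Delta(t).
\]
Together with $y_t=U$, Lemma~\ref{lem:U}, and $\A=U^2-P(t,y)$, this gives $D\leq C\Delta$. Hence $D\leq C\delta$ by Gronwall's inequality. The claims follow from \eqref{eq:z} and \eqref{eq:euler}.
\end{proof}

From now on $u^\eps$, $0<\eps\leq1$, is the viscous solution with datum $u_0^\eps=j_\eps*u_0$, and $u$ is the dissipative solution with datum $u_0$.

\begin{theorem}\label{thm:main}
Let $\|u_0\|_{H^1}\leq E$ and $u_{0,x}\leq M$. For any grid, let $S$ be the slack of Definition~\ref{def:P} and $V=V((\p u_0)_x)$. Then
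\[
\sup_{0\leq t\leq T}\|(u^\eps-u)(t)\|_*\leq C\big(\|u_0^\eps-u_0\|_{H^1}+\sqrt S\big)+C_M(\eps V^2)^{1/5}.
\]
\end{theorem}

\begin{proof}
The function $(\p u_0)_x$ consists of cell averages of $u_{0,x}$. Hence $r_0=j_\eps*(\p u_0)_x$ satisfies $r_0\leq M$, $V(r_0)\leq V$, and $\|u^\eps_{0,x}-r_0\|_2^2\leq S$. The same is true with any $\eps_n\leq\eps$ in place of $\eps$. By Corollary~\ref{cor:acc}, Proposition~\ref{prop:stab} applies to $u^\eps$ and $u^{\eps_n}$ with
\[
\delta=\|u_0^\eps-u_0^{\eps_n}\|_{H^1}+C\sqrt S+C_M(\eps V^2)^{1/5}.
\]
Let $\eps_n\to0$ along a sequence for which $u^{\eps_n}\to u$ locally uniformly.
\end{proof}

The rates follow by choosing the grid. Write
\[
\varpi(\lambda)=\sup_{|h|\leq\lambda}\|u_{0,x}(\cdot+h)-u_{0,x}\|_2 ,
\]
and note that $\|j_\lambda*u_0-u_0\|_{H^1}\leq\varpi(\lambda)+E\lambda$.

\begin{corollary}\label{cor:rates}
Let $u_0\in H^1(\R)$ and $T>0$.
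\begin{enumerate}
\item[(i)] If $u_{0,x}\in BV(\R)$, then $\sup_{t\leq T}\|(u^\eps-u)(t)\|_*=\mathcal O(\eps^{1/5})$.
\item[(ii)] Let $0<s\leq1$ and let $u_{0,x}$ be bounded from above. If $\varpi(\lambda)=\mathcal O(\lambda^s)$, in particular if $u_0\in H^{1+s}(\R)$, then
\[
\sup_{t\leq T}\|(u^\eps-u)(t)\|_*=\mathcal O\big(\eps^{s/(3s+2)}\big).
\]
\end{enumerate}
The implied constants depend only on $T$ and on the assumed bounds for $u_0$.
\end{corollary}

\begin{proof}
Use a uniform grid of size $\Dx\leq1$. Writing the variance on each cell as a double integral gives $S\leq\varpi(\Dx)^2$. In case (i) we have $V\leq1+T.V.(u_{0,x})$ and $\varpi(\lambda)=\mathcal O(\sqrt\lambda)$, and we let $\Dx\to0$.

In case (ii), the cell averages $\bar r_i$ of $u_{0,x}$ satisfy $\sum_i\Dx|\bar r_{i+1}-\bar r_i|^2\leq\varpi(\Dx)^2$. A unit interval contains at most $2/\Dx$ grid points, so $V\leq1+2\varpi(\Dx)/\Dx$. The error is therefore $\mathcal O(\eps^s+\Dx^s+(\eps\Dx^{2s-2})^{1/5})$. Take $\Dx=\eps^{1/(3s+2)}$.
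\end{proof}

The coefficient of $\|q_0-r_0\|_2$ in Corollary~\ref{cor:acc} does not depend on $M$. This allows us to treat all data of finite energy.

\begin{theorem}\label{thm:general}
There is an absolute constant $p\geq1$ such that, for $\|u_0\|_{H^1}\leq E$ and all $\eps,\lambda\in(0,1]$,
\[
\sup_{0\leq t\leq T}\|(u^\eps-u)(t)\|_*\leq C\big(\varpi(\lambda)+\lambda+\lambda^{-p}\eps^{1/5}\big).
\]
In particular, the whole family converges, and it does so at an algebraic rate if $u_0\in H^{1+s}(\R)$ for some $s>0$.
\end{theorem}

\begin{proof}
We may assume that $\eps\leq\lambda^3$, since the estimate is trivial otherwise. Put $\bar u=j_\lambda*u_0$ and $\theta=\varpi(\lambda)+\lambda$. For $t\leq\lambda^3$, the equation and \eqref{eq:energy} show that $z=u_0^\eps-u^\eps(t)$ satisfies $\|z\|_2\leq C(t+\sqrt{\eps t})\leq C\lambda^3$. As the energy does not increase,
\[
\|z\|_{H^1}^2\leq2\langle z,u_0^\eps\rangle_{H^1}\leq C\theta\|z\|_{H^1}+2\|z\|_2\|\bar u-\bar u_{xx}\|_2\leq C\theta\|z\|_{H^1}+C\lambda^2 .
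\]
Hence $\|u^\eps(t)-\bar u\|_{H^1}\leq C\theta$ for $t\leq\lambda^3$, and likewise for $u^{\eps_n}$ with $\eps_n\leq\eps$.

At time $\lambda^3$ both slopes are at most $M=C\lambda^{-3}$, by \eqref{eq:oleinik}. Starting from that time, apply Corollary~\ref{cor:acc} with $r_0=\bar u_x$, for which $r_0\leq M$ and $V(r_0)\leq C/\lambda$. Then apply Proposition~\ref{prop:stab} and let $\eps_n\to0$.
\end{proof}

\begin{remark}
Since $\|u^\eps-u\|_\infty^2\leq C\|u^\eps-u\|_*$, each of these estimates also gives a rate of uniform convergence on $[0,T]\times\R$. We do not claim that those rates, or the estimate in Theorem~\ref{thm:general}, are optimal.
\end{remark}

\section{Examples attaining the rates}\label{sec:ex}
\noindent We add a small oscillation to the slope in Example~\ref{ex:base}. The flow compresses the oscillation, and viscosity then removes a fixed amount of energy shortly before the inviscid solution breaks. The data depend on $\eps$, so the result shows optimality of Corollary~\ref{cor:rates} as an estimate on bounded sets of data.

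\begin{theorem}\label{thm:sharp}
Let $0<s\leq1$. There are $T,C_*,c_*>0$ with the following property. For every sufficiently small $\eps$ there is $u_0\in H^\infty$ with $\|u_0\|_{H^{1+s}}+\|u_{0,x}\|_\infty\leq C_*$ and
\[
\sup_{0\leq t\leq T}\|(u^\eps-u)(t)\|_*\geq c_*\eps^{s/(3s+2)} .
\]
If $s=1$, then also $T.V.(u_{0,x})\leq C_*$.
\end{theorem}

\begin{proof}
Let $v$ and $T=t^*$ be as in Example~\ref{ex:base}, and write $\sigma=t^*-t$. Fix $\phi\in C_c^\infty(\R)$ with $\phi=1$ on $[-1,1]$. For a small constant $\eta\in(0,1)$, to be chosen, define $\delta$, $\lambda$, and $u_0$ by
\[
\lambda=\eta\delta^{1/s},\qquad\eps=\eta\delta^3\lambda^2,\qquad u_0(x)=v_0(x)+\delta\lambda\phi(x)\sin(x/\lambda).
\]
Then $\delta=(\eps/\eta^3)^{s/(3s+2)}$. For small $\eps$ we have $\lambda\leq\eta\delta$ and $\eps\leq\delta^5$. In this proof $c$ and $C$ may depend on $v_0$ and $\phi$, but not on $\eta$ or $\eps$. Interpolation gives $\|u_0-v_0\|_{H^{1+s}}\leq C\delta\lambda^{-s}=C\eta^{-s}$. Also $\|u_{0,x}\|_\infty\leq C$ and $T.V.(u_{0,x})\leq C\delta/\lambda$. So the data have the required bounds.

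\emph{Step 1: Comparison with $v$.} Let $a^v$ be the function of Definition~\ref{def:acc} for $v$. It is positive on $[0,t^*)$ and $|a^v_t|\leq C$. By \eqref{eq:oleinik}, $2a^v_t/a^v\geq-2/\sigma-C$, and hence $a^v\geq c\sigma$. For $|\xi|\leq1$, Example~\ref{ex:base} shows that $a^v\to0$ as $t\uparrow t^*$, so $a^v\leq C\sigma$ there.

By Corollary~\ref{cor:acc} with $r_0=v_{0,x}$, the solution $u^\eps$ is $C\delta$-accurate. Its datum is within $C\delta$ of $v_0$ in $H^1\cap W^{1,\infty}$. Remark~\ref{rem:inviscid} and Proposition~\ref{prop:stab} give $|a-a^v|+|a_t-a^v_t|\leq C\delta$ on $[0,t^*)$. Put $r=2a_t/a$. Then there is $C_1\geq1$ such that, for $\sigma\geq C_1\delta$,
\begin{equation}\label{eq:ar}
a\geq c\sigma,\qquad|r|\leq\frac C\sigma,\qquad r\geq-\frac2\sigma-\frac{C\delta}{\sigma^2}-C,\qquad a\leq C\sigma\ \text{ for }|\xi|\leq1 .
\end{equation}
The same argument applies to the smooth inviscid solution with datum $u_0$, whose slope along characteristics is its own function $r$. That solution therefore exists until $t^*-C_1\delta$. It coincides there with $u$, by Corollary~\ref{cor:acc} and Proposition~\ref{prop:stab}. In particular, $u$ conserves energy on $[0,t^*-C_1\delta]$.

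\emph{Step 2: The oscillation persists.} Let $q=u^\eps_x$ and $z=q(t,y)-r$, so that $z(0)=0$. We claim that, if $\eta$ is small,
\begin{equation}\label{eq:persist}
|z|\leq C\eta\delta\sigma^{-2}\qquad\text{for }\sigma\geq2C_1\delta .
\end{equation}
By continuity, it suffices to prove this on a time interval on which $|z|\leq\delta\sigma^{-2}$. There $|q|\leq C/\sigma$, and $q,r\geq-\Phi$ with $\Phi=2/\sigma+C\delta/\sigma^2+C$. Note that $\exp\int_{t'}^t\Phi\leq C\sigma(t')^2/\sigma(t)^2$. Differentiating \eqref{eq:q} gives
\begin{align*}
(\partial_t+u^\eps\partial_x-\eps\partial_x^2+2q)q_x&=A_x,\\
(\partial_t+u^\eps\partial_x-\eps\partial_x^2+3q)q_{xx}&=A_{xx}-2q_x^2,
\end{align*}
where $|A_x|\leq C/\sigma$ and $|A_{xx}|\leq C(\sigma^{-2}+|q_x|)$. The maximum principle yields, in turn,
\[
\sigma^4\|q_x\|_\infty\leq\frac{C\delta}\lambda,\qquad\sigma^6\|q_{xx}\|_\infty\leq\frac{C\delta}{\lambda^2}+\frac{C\delta^2}{\lambda^2}\int_0^t\frac{\mathrm dt'}{\sigma^2}\leq\frac{C\delta}{\lambda^2}.
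\]
Since $z_t+\frac12(q+r)z=\eps q_{xx}$ along characteristics,
\[
\sigma^2|z|\leq\frac{C\eps\delta}{\lambda^2}\int_0^t\frac{\mathrm dt'}{\sigma^4}\leq\frac{C\eps}{\lambda^2\delta^2}=C\eta\delta .
\]
This proves \eqref{eq:persist}.

\emph{Step 3: Loss of energy.} Let $\sigma\geq2C_1\delta$. For $|\xi|\leq1$, \eqref{eq:ar} and \eqref{eq:persist} give $J=a^2\exp\int_0^tz\leq C\sigma^2$, and hence $|\A_\xi|\leq C$. Let $\xi,\xi'$ be consecutive points of $\pi\lambda\mathbb Z\cap[-1,1]$. Then $|q_0(\xi)-q_0(\xi')|\geq(2-C\eta)\delta$, and
\[
\partial_t\big[a(\xi)a(\xi')\big(r(\xi)-r(\xi')\big)\big]=\big(\A(\xi)-\A(\xi')\big)a(\xi)a(\xi')=\mathcal O(\lambda).
\]
For small $\eta$ it follows that $|r(\xi)-r(\xi')|\geq c\delta\sigma^{-2}$. We now fix $\eta$ so small that, by \eqref{eq:persist}, such a bound holds for $q(t,y)$ too. There are at least $c/\lambda$ pairs $\xi,\xi'$, and each satisfies $|y(t,\xi)-y(t,\xi')|\leq C\sigma^2\lambda$. Thus $\|q_x\|_2^2\geq c\delta^2\lambda^{-2}\sigma^{-6}$. Integrate over $2C_1\delta\leq\sigma\leq3C_1\delta$, and use \eqref{eq:energy} and $\|u_0^\eps\|_{H^1}\leq\|u_0\|_{H^1}$. For $t\in I=[t^*-2C_1\delta,t^*-C_1\delta]$ we obtain
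\begin{equation}\label{eq:gap}
\|u(t)\|_{H^1}^2-\|u^\eps(t)\|_{H^1}^2\geq\frac{c\eps}{\delta^3\lambda^2}=c\eta=:e_0 .
\end{equation}

\emph{Step 4: The loss is visible in $\|\cdot\|_*$.} Test \eqref{eq:local} with a cutoff that vanishes for $|x|<R_0/2$ and equals one for $|x|>R_0$. The flux terms are $\mathcal O(1/R_0)$. So there is $R_0$, independent of $\eps$, such that $u$ and $u^\eps$ each have energy at most $e_0/8$ in $|x|>R_0$ for $t\in I$. Choose $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-R_0,R_0]$, $|\chi|\leq1$, and $\int\chi=0$. By \eqref{eq:gap},
\begin{equation}\label{eq:chi}
\int_I\int_\R\chi\big(u^2+u_x^2-(u^\eps)^2-(u^\eps_x)^2\big)\d x\d t\geq\frac12e_0C_1\delta .
\end{equation}
The function $\psi(x)=\int_{-\infty}^x(\chi-\chi'')$ has compact support, and $G*\psi'=\chi$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\int\psi u^\eps\d x=\int\Big(\frac12\chi(u_x^\eps)^2+\Big(\chi+\frac12\psi'\Big)(u^\eps)^2+\eps\psi''u^\eps\Big)\d x,
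\]
and $u$ satisfies the same identity with $\eps=0$. Subtract the two identities and integrate over $I$. This bounds the left side of \eqref{eq:chi} by $C_\chi(\sup_{t\in I}\|u^\eps-u\|_*+\eps)$, with $C_\chi$ independent of $\eps$. Since $\eps\leq\delta^5$, the theorem follows.
\end{proof}

\end{document}
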